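\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\D{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\im}{im}

\title[Favero's bound for Fourier-Mukai partners]{A short proof of Favero's bound for Fourier-Mukai partners}
\author{Claude}
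\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D.~Favero which bounds the number of Fourier-Mukai partners of a variety by counting maximal unipotent subgroups. The proof rests on Hilbert polynomials and semicontinuity, and it does not use the derived invariance of $\Aut^0\ltimes\Pic^0$.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of S.~Mukai \cite{Mu} that a smooth projective variety $X$ need not be determined by its bounded derived category of coherent sheaves, $\D(X)$. A projective variety $Y$ with $\D(Y)\cong\D(X)$ is called a Fourier-Mukai partner of $X$. A.~Bondal and D.~Orlov \cite{BO} showed that $X$ is its only partner if its canonical bundle is ample or anti-ample, and Y.~Kawamata \cite{Kaw} conjectured that the number of partners is always finite. J.~Lesieutre \cite{Le} has since found a threefold with infinitely many, so some hypothesis is needed.

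The main theorem of D.~Favero's paper \cite{F} supplies such a hypothesis. It concerns the representation $\rho_X$ of $\Aut(\D(X))$ on $\mathrm{H}^*(X,\Q)$. The kernel of $\rho_X$ always contains the even shifts, the group $\Aut^0(X)$, and the tensor products with line bundles in $\Pic^0(X)$.

\begin{introtheorem}[Favero]\label{intro:main}
Let $X$ be a smooth projective variety over $\C$ such that
\[
\ker\rho_X=2\Z\times\Aut^0(X)\ltimes\Pic^0(X).
\]
Then the number of isomorphism classes of projective varieties $Y$ with $\D(Y)\cong\D(X)$ is at most the number of conjugacy classes of maximal unipotent subgroups of $\im\rho_X$. This number is finite if $\im\rho_X$ is an arithmetic subgroup of a semisimple group. In particular, a complex abelian variety has finitely many Fourier-Mukai partners.
\end{introtheorem}

The purpose of this note is to give a simpler proof. We keep Favero's plan. Given a partner $Y$, transport the tensor product with an ample line bundle on $Y$ to an autoequivalence of $\D(X)$, which we call an \emph{ample twist from $Y$}. It acts unipotently on cohomology. One has to show that two partners are isomorphic if their ample twists land in the same unipotent group, and one does so by an induction which uses that this group is nilpotent.

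In \cite{F} the induction rests on two substantial results. The first is the theorem of R.~Rouquier \cite[Th\'eor\`eme 4.18]{Rou} and F.~Rosay \cite{Ros} that equivalences preserve $\Aut^0\ltimes\Pic^0$. It carries the hypothesis on the kernel from $X$ over to $Y$. The second is \cite[Lemma 4.1]{F}: an equivalence which conjugates the tensor product with an ample line bundle to a standard autoequivalence is itself standard. Its proof passes to an equivalence $\D(X\times X)\cong\D(Y\times Y)$, finds a periodic point of an automorphism, spreads this point out to an open set, and shows that the automorphism has finite order. D.~Ito \cite{I} has reproved and generalized the reconstruction statement in this lemma by means of Matsui spectra.

We need neither result. Instead of determining the form of the autoequivalences $g$ which occur in the induction, we fix one object $P$, the image of a skyscraper sheaf on $Y$, and keep track of one number, $\dim\Hom(P,gP)$. Call a group of autoequivalences \emph{bounded} if for each object $P$ this number stays bounded as $g$ runs through the group. Boundedness refers only to the category, so nothing has to be carried from $X$ to $Y$. The kernel in Theorem~\ref{intro:main} is bounded by semicontinuity, and the theorem reduces to the following statement.

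\begin{introtheorem}\label{intro:nilpotent}
Let $H\subseteq\Aut(\D(X))$ be a subgroup with a bounded normal subgroup $K$ such that $H/K$ is nilpotent. If $H$ contains an ample twist from $Y$ and an ample twist from $Z$, then $Y\cong Z$.
\end{introtheorem}

The proof takes a dozen lines. It uses a variant of Bondal and Orlov's description of skyscraper sheaves, in which the invariance $E\cong E\otimes L$ is weakened to the boundedness of $\dim\Hom(E,E\otimes L^m)$.

The last two sentences of Theorem~\ref{intro:main} follow from the bound by quoting reduction theory and the known autoequivalence group of an abelian variety, exactly as in \cite{F}. For abelian varieties there is also another route to finiteness, which does not give the general bound: all their partners are abelian \cite[Proposition 3.1]{HN}, and there are finitely many abelian partners \cite{O2}.

\section{Notation, conventions, and background}

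Varieties are integral and defined over $\C$, and points are closed points. Functors between derived categories are derived, equivalences are exact and $\C$-linear, and autoequivalences are taken up to isomorphism. We write $\O_y$ for the skyscraper sheaf at $y$, $\mu_L$ for the tensor product with a line bundle $L$, and
\[
\hom(E,E'):=\dim_\C\Hom(E,E').
\]
An equivalence is \emph{standard} if it is composed of a shift, a functor $\mu_L$, and the pushforward along an isomorphism of varieties.

Throughout, $X$ is smooth and projective. Every partner $Y$ of $X$ is then smooth as well. Indeed, an object of $\D(X)$ has self-extensions in only finitely many degrees. Hence $\Ext^i(\O_y,\O_y)=0$ for $i\gg0$, and the local ring of $Y$ at $y$ is regular by Serre's criterion.

On a smooth variety $Y$, the space $\Ext^*(\O_y,\O_{y'})$ is zero for $y\ne y'$, and it is the exterior algebra of the tangent space for $y=y'$. In particular,
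\begin{equation}\label{eq:koszul}
\hom(\O_y,\O_{y'}[r])\le 2^{\dim Y}\qquad\text{for all } y,y'\in Y \text{ and } r\in\Z.
\end{equation}

Equivalences between derived categories of smooth projective varieties are Fourier-Mukai transforms \cite{O1}. We use this through two textbook facts, the first of which defines $\rho_X$.

\begin{proposition}[{\cite[\S5.2 and Corollary 5.23]{H}}]\label{prop:textbook}
Let $Y$ and $Z$ be smooth projective varieties and $F:\D(Y)\to\D(Z)$ an equivalence.
\begin{enumerate}
\item[(a)] $F$ induces an isomorphism $\mathrm{H}^*(Y,\Q)\to\mathrm{H}^*(Z,\Q)$, compatibly with composition. The functor $\mu_L$ induces multiplication by $\mathrm{ch}(L)$.
\item[(b)] If $F$ takes every $\O_y$ to some $\O_z$, then $F$ is standard.
\end{enumerate}
\end{proposition}

A group of matrices is \emph{unipotent} if all its elements are. By Kolchin's theorem such a group is unitriangular in a suitable basis, and hence nilpotent. As in \cite{F}, an arithmetic group means an arithmetic subgroup of an algebraic group of matrices defined over $\Q$. The finiteness statement which we need is classical.

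\begin{proposition}\label{prop:borel}
An arithmetic subgroup $\Gamma$ of a semisimple $\Q$-group $G$ has finitely many conjugacy classes of maximal unipotent subgroups.
\end{proposition}

\noindent Indeed, a unipotent subgroup of $\Gamma$ lies in the unipotent radical of a minimal parabolic $\Q$-subgroup of $G^0$ \cite[\S8]{BT}. A maximal one is therefore the intersection of $\Gamma$ with such a radical. These parabolic subgroups form finitely many $\Gamma$-conjugacy classes \cite[15.6]{B}.

\section{Points and equivalences}

We begin with the criterion for recognizing skyscraper sheaves. The second paragraph of its proof is the argument of Bondal and Orlov \cite[Proposition 2.2]{BO}; see also \cite[Lemma 4.5]{H}.

\begin{proposition}\label{prop:points}
Let $L$ be an ample line bundle on a smooth projective variety $Y$. Let $E\in\D(Y)$ satisfy $\Hom(E,E)=\C$ and $\Hom(E,E[i])=0$ for $i<0$. If $\hom(E,E\otimes L^m)$ is bounded for $m\ge0$, then $E\cong\O_y[r]$ for some $y\in Y$ and $r\in\Z$.
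\end{proposition}

\begin{proof}
Put $R=\mathrm{R}\mathcal{H}om(E,E)\in\D(Y)$. Serre vanishing, applied to the finitely many cohomology sheaves of $R$, gives
\[
\Hom(E,E\otimes L^m)\cong\mathrm{H}^0(Y,\cH^0(R)\otimes L^m)\qquad\text{for } m\gg0.
\]
So the Hilbert polynomial of $\cH^0(R)$ is constant, and this sheaf has finite support. Its stalk at $y$ is the endomorphism ring of the stalk $E_y$ in the derived category of $\O_{Y,y}$, and this ring vanishes only if $E_y\cong0$. Hence $E$ has finite support. As $E$ is indecomposable, the support is a single point $y$.

Let $i\le j$ be the lowest and highest degrees in which $E$ has cohomology. The cohomology sheaves have finite length, so there are a surjection $\cH^j(E)\to\O_y$ and an injection $\O_y\to\cH^i(E)$. The composite
\[
E\to\cH^j(E)[-j]\to\O_y[-j]\to\cH^i(E)[-j]\to E[i-j]
\]
is nonzero on $\cH^j$. Thus $i=j$ and the composite is a nonzero scalar. The surjection $\cH^j(E)\to\O_y$ is then injective, and $E\cong\O_y[-j]$.
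\end{proof}

\noindent The two conditions on the self-extensions of $E$ hold whenever $E$ is the image of a skyscraper sheaf under an equivalence. We apply the proposition only to such objects.

The next lemma is the well-known extension of Proposition~\ref{prop:textbook}(b) which allows shifts.

\begin{lemma}\label{lem:shifts}
Let $Y$ and $Z$ be smooth projective varieties. An equivalence $F:\D(Y)\to\D(Z)$ which takes every $\O_y$ to some $\O_z[r_y]$ is standard. In particular, $Y\cong Z$.
\end{lemma}

\begin{proof}
Put $N=F^{-1}(\O_Z)$, so that $\RHom(N,\O_y)\cong\C[r_y]$. Taking a minimal free resolution of the stalk $N_y$, we see that $N\cong\O_Y[-r_y]$ near $y$. So $r_y$ is locally constant, hence constant, and Proposition~\ref{prop:textbook}(b) applies to a shift of $F$.
\end{proof}

\begin{remark}
Although we do not need it, \cite[Lemma 4.1]{F} is now immediate. Suppose that $F:\D(X)\to\D(Y)$ is an equivalence, $L$ is ample on $X$, and $s=F\mu_LF^{-1}$ is standard. For $E=F^{-1}(\O_y)$ the numbers $\hom(E,E\otimes L^m)=\hom(\O_y,s^m\O_y)$ are bounded by \eqref{eq:koszul}. By Proposition~\ref{prop:points} and Lemma~\ref{lem:shifts}, $F$ is standard.
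\end{remark}

\section{Bounded groups and Fourier-Mukai partners}

\begin{definition}
A subgroup $K\subseteq\Aut(\D(X))$ is \emph{bounded at} $P\in\D(X)$ if
\[
\sup_{k\in K}\hom(P,kP)<\infty.
\]
It is \emph{bounded} if it is bounded at every object. An \emph{ample twist from $Y$} is an autoequivalence $F\mu_LF^{-1}$, where $F:\D(Y)\to\D(X)$ is an equivalence and $L$ is an ample line bundle on the projective variety $Y$.
\end{definition}

Measuring autoequivalences by the growth of Hom spaces is familiar from the theory of categorical entropy; see \cite{FFO} for tensor products with line bundles. Here we only need to tell bounded from unbounded.

\begin{lemma}\label{lem:bounded}
For $P,Q\in\D(X)$, the number $\hom(P,kQ)$ is bounded as $k$ runs through $\Z\times\Aut^0(X)\ltimes\Pic^0(X)$. In particular, this group is bounded.
\end{lemma}

\begin{proof}
Each $kQ$ has the form $\sigma^*Q\otimes M[r]$, where $(\sigma,M)$ is a point of the smooth variety $T=\Aut^0(X)\times\Pic^0(X)$. Let $q$ and $p$ be the projections of $X\times T$ to $X$ and $T$. Let $\alpha:X\times T\to X$ be the map $(x,\sigma,M)\mapsto\sigma(x)$, and let $\mathcal M$ be the pullback to $X\times T$ of a Poincar\'e bundle. By base change, the perfect complex
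\[
p_*(q^*P^\vee\otimes\alpha^*Q\otimes\mathcal M)
\]
has derived fibre $\RHom(P,\sigma^*Q\otimes M)$ at $(\sigma,M)$. Cover $T$ by finitely many open sets on which this complex is represented by a bounded complex of free modules of finite rank. The largest of these ranks bounds every $\hom(P,\sigma^*Q\otimes M[r])$.
\end{proof}

We now prove Theorem~\ref{intro:nilpotent}.

\begin{theorem}\label{thm:nilpotent}
Let $H\subseteq\Aut(\D(X))$ be a subgroup with a bounded normal subgroup $K$ such that $H/K$ is nilpotent. Suppose that $H$ contains an ample twist $a=F\mu_LF^{-1}$ from $Y$ and an ample twist $b=G\mu_MG^{-1}$ from $Z$. Then $Y\cong Z$.
\end{theorem}

\begin{proof}
Choose normal subgroups $K=H_0\subseteq H_1\subseteq\dots\subseteq H_s=H$ such that $H_{i+1}/H_i$ is central in $H/H_i$. Fix $y\in Y$ and put $P=F(\O_y)$, so that $aP\cong P$. We show by induction that every $H_i$ is bounded at $P$. For $H_0$ this is the hypothesis.

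Suppose that $H_i$ is bounded at $P$, and let $g\in H_{i+1}$. Then
\[
\hom(gP,a^mgP)=\hom(P,g^{-1}a^mga^{-m}P)
\]
is bounded in $m$, because the commutator $g^{-1}a^mga^{-m}$ lies in $H_i$. Proposition~\ref{prop:points}, applied on $Y$, gives $F^{-1}(gP)\cong\O_{y'}[r]$ for some $y'$ and $r$. Hence $\hom(P,gP)\le2^{\dim Y}$ by \eqref{eq:koszul}, and $H_{i+1}$ is bounded at $P$.

It follows that $H$ is bounded at $P$, so $\hom(P,b^mP)$ is bounded in $m$. Proposition~\ref{prop:points}, now applied on $Z$, shows that $G^{-1}(P)=G^{-1}F(\O_y)$ is a shifted skyscraper sheaf. Since $y$ was arbitrary, Lemma~\ref{lem:shifts} gives $Y\cong Z$.
\end{proof}

Favero's bound follows by counting.

\begin{theorem}\label{thm:main}
Suppose that $\ker\rho_X$ is bounded, as it is when it equals $2\Z\times\Aut^0(X)\ltimes\Pic^0(X)$. Then the set of isomorphism classes of Fourier-Mukai partners of $X$ injects into the set of conjugacy classes of maximal unipotent subgroups of $\im\rho_X$. Both sets are finite if $\im\rho_X$ is an arithmetic subgroup of a semisimple group.
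\end{theorem}

\begin{proof}
The group $2\Z\times\Aut^0(X)\ltimes\Pic^0(X)$ is bounded by Lemma~\ref{lem:bounded}.

For each isomorphism class of partners $Y$, choose an ample twist $a_Y$ from $Y$. By Proposition~\ref{prop:textbook}(a), $\rho_X(a_Y)$ is conjugate to multiplication by the Chern character of a line bundle on $Y$, so it is unipotent. By Zorn's lemma we may choose a maximal unipotent subgroup $U_Y\subseteq\im\rho_X$ which contains it.

Suppose that $U_Y=\rho_X(g)\,U_Z\,\rho_X(g)^{-1}$ for some $g\in\Aut(\D(X))$. Then $H=\rho_X^{-1}(U_Y)$ contains both $a_Y$ and $ga_Zg^{-1}$, and the latter is again an ample twist from $Z$. The quotient $H/\ker\rho_X\cong U_Y$ is nilpotent, so $Y\cong Z$ by Theorem~\ref{thm:nilpotent}. Thus $Y\mapsto U_Y$ defines the required injection. The last assertion follows from Proposition~\ref{prop:borel}.
\end{proof}

\begin{remark}
It is enough for $K_0=2\Z\times\Aut^0(X)\ltimes\Pic^0(X)$ to have finite index in $\ker\rho_X$. To see this, write $\ker\rho_X=K_0g_1\cup\dots\cup K_0g_n$ and apply Lemma~\ref{lem:bounded} with $Q=g_jP$ for each $j$.
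\end{remark}

It remains to treat abelian varieties. Like \cite{F}, we quote the description of their autoequivalences due to Orlov and to V.~Golyshev, V.~Lunts and Orlov.

\begin{corollary}
A complex abelian variety $A$ has finitely many Fourier-Mukai partners.
\end{corollary}

\begin{proof}
Let $\Lambda=\mathrm{H}_1(A\times\hat A,\Z)$ with its natural split quadratic form. By \cite[Theorem 4.14]{O2} and \cite[Propositions 4.3.2 and 4.3.3]{GLO}, there is a surjection
\[
\gamma:\Aut(\D(A))\to U(A):=\mathrm{SO}(\Lambda)\cap\Aut(A\times\hat A)
\]
whose kernel is $\Z\times A\times\hat A=\Z\times\Aut^0(A)\times\Pic^0(A)$. By \cite[0.3.3 and Proposition 4.3.7]{GLO}, $\rho_A$ takes values in $\Spin(\Lambda)\subseteq\mathrm{GL}(\mathrm{H}^*(A,\Z))$, and it lifts $\gamma$ along the homomorphism $\Spin(\Lambda)\to\mathrm{SO}(\Lambda)$, whose kernel is $\pm1$.

The shift acts on cohomology by $-1$, and $A\times\hat A$ acts trivially. Hence $\ker\rho_A=2\Z\times A\times\hat A$, and $\im\rho_A$ is the full preimage of $U(A)$ in $\Spin(\Lambda)$. This is an arithmetic group, because $U(A)$ is cut out of $\mathrm{SO}(\Lambda)$ by the rational linear condition of lying in $\mathrm{End}(A\times\hat A)\otimes\Q$. Its Zariski closure is semisimple by \cite[7.2.1]{GLO}. So Theorem~\ref{thm:main} applies.
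\end{proof}

This completes the proof of Theorem~\ref{intro:main}.

\end{document}
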